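# Packing Subgraphs of Large Directed Treewidth Half-Integrally, with Almost Linear Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masařík, Muzi, Pilipczuk, Rzążewski, and Sorge proved that directed treewidth $\Omega(a^6b^8\log^2(ab))$ forces $a$ subgraphs, each of directed treewidth at least $b$, that use every vertex at most four times. We show that directed treewidth $(ab)^{1+o(1)}$ suffices, and that every vertex needs to be used only twice. Both exponents are optimal. It follows that every strongly connected butterfly minor of a cylindrical grid has the half-integral Erdős–Pósa property with an almost linear bound.

The packing theorem comes from a structural result that involves no congestion. A digraph of directed treewidth $k$ contains either a long cycle of well-linked sets of width $k^{1-\varepsilon}$, or many disjoint subgraphs whose directed treewidths add up to almost $k$.

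## 1 Introduction

The grid minor theorem is often invoked only to cut a graph into many pieces of large treewidth. Chekuri and Chuzhoy [4] showed that this can be done at a much lower price: up to a polylogarithmic factor, treewidth $\min(ab^2,a^3b)$ forces $a$ disjoint subgraphs of treewidth $b$. They conjectured that $ab$ is the right bound. Decompositions of this kind also underlie the congestion-2 routing algorithm of Chuzhoy and Li [6].

For directed treewidth [11, 19], denoted $\operatorname{dtw}$, the bounds in the literature are far weaker. The case of disjoint cycles is Younger's conjecture [20], and the general case follows from the directed grid theorem [12]. Both original proofs give non-elementary bounds. Hatzel, Kreutzer, Milani, and Muzi [10] made them elementary, and a recent preprint of Campos et al. [2] gives a polynomial of degree about $2\cdot10^7$.

Masařík et al. [16] reached moderate exponents by letting the subgraphs overlap. They showed that directed treewidth $\Omega(a^6b^8\log^2(ab))$ forces $a$ subgraphs of directed treewidth $b$ that use each vertex at most four times. With each vertex used at most twice, they obtained $a$ cycles from directed treewidth $\Omega(a^5)$. They emphasized that routing applications hinge on the dependence on the treewidth, and asked whether it can be made nearly linear for cycles.

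We determine the exponents for all $a$ and $b$, already for half-integral packings.

**Theorem 1.** *For every $\varepsilon>0$ there is $c$ such that, for all positive integers $a$ and $b$, every digraph of directed treewidth at least $c\,(ab)^{1+\varepsilon}$ has $a$ subgraphs of directed treewidth at least $b$ such that no vertex lies in more than two of them.*

Complete digraphs show that directed treewidth $\Omega(ab)$ is necessary.

**Corollary 2.** *Let $H$ be a strongly connected butterfly minor of a cylindrical grid, and let $\varepsilon>0$. Every digraph has either $k$ subgraphs containing $H$ as a butterfly minor and using each vertex at most twice, or a set of $O_{H,\varepsilon}(k^{1+\varepsilon})$ vertices meeting all such subgraphs.*

Our main structural result concerns the central object in the modern proofs of the directed grid theorem [10, 2]. A *cycle of well-linked sets* of length $\ell$ and width $w$ consists of the following, with indices taken modulo $\ell$:

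- disjoint subgraphs $S_1,\dots,S_\ell$, the *clusters*;
- disjoint sets $A_i,B_i\subseteq V(S_i)$ of size $w$, such that any $m$ vertices of $A_i$ are joined to any $m$ vertices of $B_i$ by $m$ disjoint paths in $S_i$;
- $w$ paths from $B_i$ to $A_{i+1}$ for each $i$, all pairwise disjoint and meeting the clusters only in their ends.

**Theorem 3.** *For every $0<\varepsilon<1$ there are $\delta>0$ and $k_0$ such that every digraph of directed treewidth $k\ge k_0$ contains*

*(a) a cycle of well-linked sets of length at least $k^{\delta}$ and width at least $k^{1-\varepsilon}$, or*

*(b) for some $k^\delta\le m\le k^{\varepsilon/2}$, a family of $m$ disjoint subgraphs of directed treewidth at least $k/m^{1+\varepsilon}$.*

For comparison, [2] finds a cycle of well-linked sets without the alternative (b), but under a hypothesis whose degree in the width exceeds $10^5$. Brambles of congestion two and size $k$ are obtained in [3] from directed treewidth $k^{96}\operatorname{polylog}k$. We use neither result.

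Theorem 1 falls short of the full directed analog of the conjecture in [4] in two respects. The subgraphs are not disjoint, and the loss is subpolynomial rather than polylogarithmic.

Several ingredients are borrowed. We use the cut-matching game [13, 14], and the reduction to Eulerian digraphs from [5]. Optimal partitions into sets of small boundary follow [4], and random sampling of the parts of a network goes back to [18]. Lemma 8 combines least-element labels [7], a random radius [1], and dependent random choice [9]. Lemma 9 is analyzed by size-biasing, as in [15].

**Organization and proof outline.** After the preliminaries in Section 2, we prove a partitioning lemma in Section 3. It says that a vertex set either routes a good part of its boundary, or splits cheaply into sets of much smaller boundary.

We then distinguish two cases. In the *shallow case* (Section 4), a highly connected region splits into small sets whose total boundary is comparable to its own. We show that flows can then be concentrated on few of these sets, so that many flows fit side by side. In the *deep case* (Section 5), a region of small directed treewidth has no such partition. We show that it then contains many routers in series.

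Section 6 shows that one of these cases, or outcome (b), always occurs, and proves Theorem 3. Section 7 derives Theorem 1 and Corollary 2.

## 2 Preliminaries

The letter $C$ denotes an absolute constant that may change from line to line. We ignore rounding where it does not matter.

### 2.1 Flows and routers

A *linkage* is a family of vertex-disjoint paths. A *flow* gives nonnegative weights to finitely many walks. Its *value* is the total weight, and its *congestion* is the largest total weight of visits to a vertex. A flow from $A$ to $B$ of value $x$ and congestion $\kappa$ contains in its support a linkage from $A$ to $B$ with at least $x/\kappa$ paths. Endpoints may carry labels, so that one vertex can serve as several endpoints.

A *router* of width $w$ consists of $w$ *inputs*, $w$ *outputs*, and a unit flow from each input to each output. It has *congestion $\kappa$* if every combination of these flows in which each input sends at most 1, and each output receives at most 1, has congestion at most $\kappa$.

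Let $\nu,\nu'$ be probability measures. A flow *links $\nu$ to $\nu'$ with strength $u$* if it sends at most $\nu(x)\nu'(x')$ from $x$ to $x'$ for all $x,x'$, has value at least $0.99$, and has congestion at most $1/u$.

**Lemma 4.** *Let $\nu_1,\nu_2,\dots$ be a linear or cyclic sequence of probability measures, each supported on at most $N$ points and linked to the next with strength $u$. There are sets $A_i\subseteq\operatorname{supp}\nu_i$ of size $\lceil u/4\rceil$ such that the two flows between $\nu_i$ and $\nu_{i+2}$ contain a router from $A_i$ to $A_{i+2}$ of congestion $120N/u$.*

*Proof.* Call a pair *served* if it receives at least half of its demand. In each link the other pairs have measure at most $0.02$. Call $a$ *good* if $\nu_i(a)\ge 1/(10N)$ and its served partners have measure at least $2/3$ in each adjacent link. The good points have measure at least $0.78$, and each has measure at most $3/u$. Choose $A_i$ among them.

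For $a\in A_i$ and $b\in A_{i+2}$, the points $x$ served with both have measure at least $1/3$. Split a unit of flow among these points in proportion to $\nu_{i+1}$. The share of $x$ is at most $3\nu_{i+1}(x)$. This is at most $60N$ times the flow available from $a$ to $x$, and likewise from $x$ to $b$. ∎

### 2.2 Directed treewidth and Eulerian digraphs

We use three facts. Directed treewidth is monotone under subgraphs. A haven of order $h$ forces directed treewidth at least $h-1$ [11]. Finally, a digraph of directed treewidth $k$ has a set of $\Omega(k)$ vertices in which any two subsets of equal size are joined by a linkage of that size [19]. Such a set is called *well-linked*.

**Lemma 5.** *(a) If $\operatorname{dtw}(D)\le h$, then for every weighting of $V(D)$ there is a set $Z$ of at most $h+1$ vertices such that no strong component of $D-Z$ has more than half of the weight.*

*(b) If a flow in $D$ links a measure to itself with strength $u$, then $\operatorname{dtw}(D)\ge u/5-1$.*

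*Proof.* If (a) fails, the heavy components form a haven of order $h+2$. For (b), apply (a) to the measure. At least a quarter of the ordered pairs are not joined in $D-Z$, so $|Z|/u\ge0.24$. ∎

Let $E$ be an Eulerian multidigraph. We write $\partial X$ for the number of arcs entering a vertex set $X$, which equals the number of arcs leaving it. A *passage* through $X$ is a trail whose first arc enters $X$, whose last arc leaves $X$, and whose inner vertices lie in $X$. Its first and last inner vertices are its *entry* and its *exit*.

**Lemma 6.** *Let $E$ be Eulerian with maximum in-degree $\Delta$. For every linkage of $m$ paths, there are $m$ arc-disjoint paths from its ends to its starts. If $E$ contains a router of width $w$ and congestion $\kappa\geq 1$, then $\operatorname{dtw}(E)\ge w/(C\Delta\kappa^2)-1$.*

*Proof.* Delete the arcs of the linkage and decompose the rest into paths and cycles. For the second statement, take $w/\kappa$ such return paths from outputs to inputs. Together with the router, they link the uniform measure on their ends to itself. Apply Lemma 5(b). ∎

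### 2.3 The cut-matching game

The next lemma is a form of the game of [13, 14]. We include the proof.

**Lemma 7.** *Let $n\geq 2$ be even. In each round we split $[n]$ into two halves, and an adversary answers with a doubly stochastic matrix $K$ whose nonzero entries join different halves. We can play $O(\log^2n)$ rounds so that every entry of the product of the matrices $(I+K)/2$ is $(1\pm 1/n)/n$.*

*Proof.* Let $p_i$ be the $i$th column of the current product minus the uniform vector, and let $\Phi=\sum\|p_i\|^2$. By convexity, a round lowers $\Phi$ by at least $\frac14\sum K_{ij}\|p_i-p_j\|^2$.

With positive probability, a standard Gaussian vector $g$ gives numbers $u_i=\langle g,p_i\rangle$ with $\sum u_i^2\ge\Phi/2$ and $(u_i-u_j)^2\le C\log n\,\|p_i-p_j\|^2$ for all $i,j$. Split at a median $m$ of the $u_i$. Across the split, $(u_i-u_j)^2\ge(u_i-m)^2+(u_j-m)^2$. Since $\sum u_i=0$, the potential falls by $\Phi/(C\log n)$. ∎

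The product describes the *lazy walk*, which in each round stays put or moves according to $K$, each with probability $1/2$.

We also use *two-phase routing* [21]. To go from $x$ to $x'$, choose a uniformly random $y$. Follow a lazy walk conditioned to go from $x$ to $y$, and then one conditioned to go from $y$ to $x'$. The law of the first phase is at most twice that of the lazy walk from $x$. The law of the second is at most twice that of the reversed lazy walk from $x'$.

### 2.4 Chains and asymptotic conventions

A *chain* of length $t$, size $N$, and strength $u$ is a cyclic sequence of probability measures $\nu_1,\dots,\nu_t$, each supported on at most $N$ vertices, with flows $F_i$ linking $\nu_i$ to $\nu_{i+1}$ with strength $u$. We require that $F_i$ and $F_j$ share no vertex when $i$ and $j$ are at cyclic distance at least 3.

Sections 4–6 concern a sequence of digraphs $G$ with $\operatorname{dtw}(G)=k\to\infty$. A quantity is *negligible* if it is at most $k^{o(1)}$, and $x\lesssim y$ means that $x/y$ is negligible. In those sections $t\ge6$ is a negligible integer. Moreover, $E$ is a connected Eulerian multidigraph made of copies of arcs of $G$, with negligible maximum in-degree $\Delta$.

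## 3 Partitioning lemma

A *visit* of a trail to a set is a maximal subtrail inside that set.

**Lemma 8.** *Let $E$ be Eulerian with maximum in-degree $\Delta$, let $\partial X=c$, and let $2\le R\le c$. Let $\mathcal P$ be a family of arc-disjoint passages through $X$, and put $Q=C\Delta R^8$. Then one of the following holds.*

*(a) $E[X]$ contains a router of width at least $c/Q$ and congestion at most $Q$. Its inputs are the entries of distinct members of $\mathcal P$, and its outputs are the exits of distinct members of $\mathcal P$.*

*(b) $X$ has a partition with total boundary at most $Cc\log c$ such that the members of $\mathcal P$ make at most $C(c/R)\log c$ visits to each part.*

*Proof.* Put $r=c/R$. A *marked walk* consists of passages $P_0,\dots,P_4\in\mathcal P$, a position $v_i\in X$ on each $P_i$, and paths in $E[X]$ from $v_i$ to $v_{i+1}$. Maximize the total weight of marked walks subject to two constraints:

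- every arc has load at most 1;
- for all $i,P,P'$, the walks with $(P_i,P_{i+1})=(P,P')$ have weight at most $1/r$.

**Case 1: the optimum is at least $r$.** Normalize it to a probability measure. For each $i\in\{1,2,3\}$ and each $P$, sort the mass with $P_i=P$ by the position of $v_i$, and cut it into six *bands* of equal mass.

Run the following process. Sample a marked walk, and go from the entry of $P_0$ along $P_0$ to $v_0$, and then to $v_1$. On arriving at stage $i\le3$ in band $j$ of $P$, fail if $j=6$. Otherwise sample a new marked walk whose $i$th mark is in band $j+1$ of $P$. Go forward along $P$ to that mark, and follow the new walk to its next mark. At stage 4, continue to the exit of $P_4$.

By induction, the law of each sampled walk is dominated by the original measure. So the process fails with probability at most $1/2$, and we condition on success.

This yields a Markov chain $s_0,\dots,s_4$, where $s_0=P_0$, $s_4=P_4$, and the middle states are the pairs (passage, band) of arrival. Each $s_i$ has at most $6c$ values, and each value of $(s_i,s_{i+1})$ has probability at most $2/r^2$. Identify $s_0$ with the entry, $s_4$ with the exit, and a middle state with a position between bands $j$ and $j+1$. The random walk passes through these five vertices, and it has congestion $O(\Delta c/r^2)$.

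Call a value of $s_i$ *rare* if its probability is below $1/(6000c)$. Call a value of $(s_i,s_{i+2})$ *rare* if its probability is below $1/(36000c^2)$. With probability at least $0.994$, none of $s_1$, $s_2$, $s_3$, $(s_0,s_2)$, $(s_1,s_3)$, $(s_2,s_4)$ is rare. Fix values $(y,z)$ of $(s_1,s_3)$ for which the same bound holds conditionally.

Given $(y,z)$, the variables $s_0,s_2,s_4$ are independent. Let $\nu,\nu',\nu''$ be their laws. Then $\nu(a)=\Pr[a,y]/\Pr[y]=O(R^2/c)$, and likewise for $\nu''$. If $x$ is not rare, then
$$\nu'(x)=\frac{\Pr[y,x]\Pr[x,z]}{\Pr[x]\Pr[y,z]}=O(R^4/c).$$
Hence $\nu(a)\nu'(x)=O(R^6)\Pr[a,x]$ whenever neither $x$ nor $(a,x)$ is rare. Reweighting the random walk therefore links $\nu$ to $\nu'$ with strength $\Omega(c/(\Delta R^8))$. The same holds for $\nu'$ and $\nu''$. Lemma 4 gives (a).

**Case 2: the optimum is below $r$.** By duality there are arc lengths $\ell_e\geq0$ and prices $z_{i,P,P'}\geq0$ with $\sum\ell_e+\frac1r\sum z_{i,P,P'}<r$, such that the length plus the four prices of every marked walk is at least 1. Let $\operatorname{dist}$ denote the resulting directed distance in $E[X]$.

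Write $P\sim P'$ if $P=P'$ or some $z_{i,P,P'}$ is at least $1/10$. Call $P'$ *good* if at most $2r$ passages $P$ satisfy $P\sim P'$. At most $10r$ passages are not good.

Let $Z_0$ be the set of pairs $(v,P)$ with $P$ good and $v\in X$ on $P$. Let $Z_{j+1}$ consist of those $(v,P)\in Z_0$ for which some $(v',P')\in Z_j$ has $P\not\sim P'$ and $\operatorname{dist}(v,v')\le1/10$. An element of $Z_4$ would give a marked walk of total cost below $0.8$. So $Z_4=\emptyset$.

Choose $\rho\in[0,1/10]$ and an order of $\mathcal P$ uniformly at random. For $0\le j\le 3$, put
$$B_j^\rho(v)=\{P' : \operatorname{dist}(v,v')\le\rho\text{ for some }(v',P')\in Z_j\}.$$
Let the label $\lambda_j(v)$ be the first element of $B^\rho_j(v)$. If this set is empty, use a dummy label that comes last. Partition $X$ according to $(\lambda_0,\dots,\lambda_3)$.

Every $(v,P)\in Z_0$ lies in $Z_j\setminus Z_{j+1}$ for some $j\le3$. For this $j$ we have $P\in B_j^\rho(v)$ and $P\sim\lambda_j(v)$. So each part meets at most $8r$ good passages, and at most $18r$ passages in all.

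Fix $j$, and put $h_\rho(v)=\ln(1+|B_j^\rho(v)|)$. Say that an arc $uv$ of length $\ell$ *rises* if $\lambda_j(v)$ precedes $\lambda_j(u)$, and *falls* in the opposite case. The union of $B_j^\rho(u)$ and $B_j^\rho(v)$ lies in $B_j^{\rho+\ell}(u)$. Given $\rho$, the inequality $\frac{m-s}{m}\le2\ln\frac{1+m}{1+s}$ therefore yields
$$\Pr[\text{rise}]\le2\big(h_{\rho+\ell}(u)-h_\rho(u)\big),\qquad \Pr[\text{fall}]\le2\big(h_{\rho+\ell}(u)-h_\rho(v)\big).$$

As $h_\rho(u)$ is nondecreasing in $\rho$, the first bound averages to at most $20\ell\ln(1+c)$. So the expected number of rises is $O(r\log c)$. Since $E$ is Eulerian, the sum of $h_\rho(u)-h_\rho(v)$ over the arcs of $E[X]$ is at most $c\ln(1+c)$. So the expected number of falls is $O(c\log c)$.

Fix an outcome that satisfies both bounds up to a constant. The total boundary is then $O(c\log c)$. Between two visits to the same part, a passage must contain a rise. So each part receives at most $18r+O(r\log c)$ visits, which proves (b). ∎

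## 4 The shallow case

### 4.1 Resampling

The following lemma concentrates a flow on few vertices. The main point is that the loss in congestion is polynomial in the path length, however much the thresholds vary. For a measure $f$ on paths, $f(v)$ and $f(e)$ denote the mass through a vertex and through an arc.

**Lemma 9.** *Let $f$ be a measure of mass at most 1 on paths with at most $L$ vertices in an acyclic multidigraph. Suppose that $f$ is Markov: given a visit to a vertex, the parts before and after it are independent. Let $\tau(v)\ge0$ be thresholds with sum $T$ and maximum $\tau^*$, and let $0<\xi<1$. Then there is a random measure $g$ such that:*

1. *$\mathbb Eg\le f$;*
2. *$\Pr[g(v)>0]\le f(v)/\tau(v)$ whenever $\tau(v)>0$;*
3. *$g(e)\le Mf(e)$ for every arc $e$, where $M=(2L(1+T)/\xi)^C$;*
4. *for every partition of the paths into $q$ classes $\mathcal S$, we have $\sum_{\mathcal S}\mathbb E|g(\mathcal S)-f(\mathcal S)|\le\xi+\sqrt{qL\tau^*}$.*

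*Proof.* Start with $f'=f$, and process the vertices in order of nonincreasing threshold. At $v$, let $y=f'(v)$. If $0<y<\tau(v)$, let $z_v=\tau(v)/y$ with probability $y/\tau(v)$, in which case $v$ is *boosted*, and let $z_v=0$ otherwise. In all other cases let $z_v=1$. Multiply the weights of the paths through $v$ by $z_v$.

Each $z_v$ has conditional mean 1, so $f'$ is a martingale. Thus (1) and (2) hold for $f'$. The step at $v$ adds to $f'(\mathcal S)$ a conditional variance of at most $\tau(v)$ times the current mass of $\mathcal S$ through $v$. Hence $\operatorname{Var}f'(\mathcal S)\le L\tau^*f(\mathcal S)$.

Obtain $g$ from the final $f'$ by deleting the paths that use an arc with $f'(e)>Mf(e)$. By the Cauchy–Schwarz inequality, it remains to show that the expected deleted mass is at most $\xi$.

Choose a path $P$ according to $f$, and tilt the law of the process by $\prod_{v\in P}z_v$. Under the tilted law, the coins at vertices of $P$ always succeed, and all other coins keep their conditional laws. The expected deleted mass is the tilted probability that $P$ is deleted.

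For a vertex $u$, let $F(u)$ be the $f$-average, over paths through $u$, of the product of the multipliers up to and including $u$. Let $B(u)$ be the corresponding average after $u$. By the Markov property, $f'(u)=f(u)F(u)B(u)$. Put $K=1+2T/\xi$ and $\beta=\xi/(20L^2)$. We claim that the following events hold with high tilted probability.

- *Every $u\in P$ has $\tau(u)\le Kf(u)$.* This fails with probability at most $T/K$.
- *Every $u\in P$ has $B(u)\ge\beta$.* The failure probability is at most $\sum_u\beta f(u)\,\mathbb EF(u)\le L\beta$, where the expectation is untilted.
- *Every boosted $u\in P$ ends with $f'(u)\le L\tau(u)/\beta$.* Just after its own step, $f'(u)=\tau(u)$. A later step outside $P$ preserves its expectation. A later step at $v\in P$ adds at most $\tau(v)\le\tau(u)$. So this fails with probability at most $L\beta$.
- *All the following averages $J(v,u)$ are at most $1/\beta$.* Here $u\in P$, and $v$ is a vertex of $P$ not later than $u$, or a symbol preceding all vertices. We average, over paths through $u$, the product of the multipliers at vertices outside $P$ that lie between $v$ and $u$ in a fixed topological order. Each average has tilted mean 1, so this fails with probability at most $L(L+1)\beta$.

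When the first three events hold, every boosted $v\in P$ has $F(v)\le LK/\beta^2$. For an arbitrary $u\in P$, classify the paths leading to $u$ by their last boosted vertex on $P$. The other vertices of $P$ have multiplier 1. The Markov property gives
$$F(u)\le J(\text{start},u)+\sum_{v\text{ boosted}}F(v)J(v,u)\le (L+1)LK/\beta^3,$$
where $v$ ranges over vertices of $P$ not later than $u$.

The same argument applies with all arcs reversed. For an arc $e=uv$, the ratio $f'(e)/f(e)$ is the product of $F(u)$ and the reversed quantity at $v$. Hence, with probability at least $1-\xi$, this ratio is at most $M$ on all arcs of $P$. ∎

### 4.2 Main proof of the shallow case

**Lemma 10.** *Fix $\alpha>0$ and let $w\le k^2$. Let $U\subseteq V(E)$ have a partition into sets of boundary at most $wk^{-\alpha}$ whose total boundary is $\lesssim w$. Suppose that $E[U]$ contains a router of width $\gtrsim w$ and negligible congestion, and that each part $X$ contains $O(\partial X)$ of its inputs. Then, for large $k$, $G$ has a chain of length $t$, size $\lesssim w$, and strength at least $wk^{-\alpha}$.*

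**Proof outline.** We apply Lemma 8 recursively to replace the graph by a network of routers in which short paths mix. We then choose $t$ sparse random sets of routers of the largest scale that matters. Each set is connected internally, and to the next set, by flows concentrated with Lemma 9. These flows are cheap enough to avoid one another.

*Proof.* Let $d$ be a sufficiently large constant depending on $\alpha$, and put
$$R=\lceil k^{1/d}\rceil,\qquad \xi=(t\log k)^{-10},\qquad \zeta=\xi^{3d+3}.$$
The exponents in expressions $R^{O(1)}$ will not depend on $d$. Every negligible quantity is eventually at most $R$.

**Step 1: a network of routers.** By Lemma 6 there is a linkage $\mathcal L$ from outputs to inputs of the router, with an even number $n$ of paths, where $w\gtrsim n\gtrsim w$. Call the ends of $\mathcal L$ *terminals*.

For any split of the terminals into halves $S,\bar S$, there are $n/2$ walks of negligible congestion that match $S$ to $\bar S$. Each goes inside $U$ to the start of a path of $\mathcal L$ and then follows that path.

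Replace each arc of $E$ by negligibly many copies, so that every such family of walks can be taken arc-disjoint. Add an auxiliary vertex with an arc to and from each terminal, and extend the walks by these arcs. In this proof, $\partial$ now refers to the new Eulerian multidigraph. The boundaries of the parts grow by a negligible factor.

A *region* is either a set $X\subseteq U$, of *cost* $\partial X$, or a maximal subpath of $\mathcal L$ outside $U$, of cost 1. A *node* is a router inside a region, and it inherits the cost of the region. A *step* is an input–output pair of a node. An *itinerary* is a sequence of steps in which consecutive steps are joined by an arc.

**Claim 11.** *Each such family of walks can be replaced by $n/2$ itineraries that match $S$ to $\bar S$ and use no input or output twice. At most $3\zeta n$ of them are* broken, *and for these only the endpoints are meaningful. Writing $d(v)$ for the number of steps at a node $v$, the following hold.*

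- *We have $\sum_v d(v)\lesssim n$, and $d(v)\lesssim wk^{-\alpha}$ for every $v$.*
- *An unbroken itinerary has negligibly many steps, all at nodes of cost at most $R^{O(1)}d(v)$.*
- *The congestions of the nodes meeting any one vertex sum to at most $R^{O(1)}$.*

*Proof of claim.* Each traversal of a region outside $U$ becomes a node of width 1. A *job* is a set $X\subseteq U$ with a family $\mathcal P$ of arc-disjoint passages through it. The jobs of level 0 are the parts of $U$, with the passages made by the walks. Let $m_i\ge n$ bound the total boundary of the jobs of level $i$, and put $\zeta_i=\zeta n/(7dm_i)$.

Consider a job of level $i$, with $c=\partial X$. If $c\le R$, make each passage a node of width 1.

Otherwise, grow a bipartite graph between the entries and the exits of $\mathcal P$, starting with no edges. Suppose that a maximum matching misses more than $\zeta_ic$ entries. By Kőnig's theorem, more than $\zeta_ic$ passages have neither end in some minimum vertex cover. Apply Lemma 8 to these passages.

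- In outcome (a), make the router a node and join all its inputs to all its outputs. These edges are new, so this happens at most $Q^2=R^{O(1)}$ times.
- In outcome (b), at most $C\sqrt R\log c$ parts have boundary above $c/\sqrt R$. At most $Cc\log^2c/\sqrt R\le\zeta_ic/2$ of the passages meet them. Assign each of the other passages to this partition, and join its entry to its exit. These edges are new too, so this happens at most $2/\zeta_i$ times.

When the process stops, fix a maximum matching. A matching edge that comes from a router is a step. A matching edge that comes from an assigned passage is replaced by that passage, cut along its partition. The parts of the partitions, with these shorter passages, are the jobs of level $i+1$. Match the remaining entries and exits arbitrarily by *fake* steps.

Boundaries shrink by a factor $\sqrt R$ per level, so there are at most $7d$ levels. We may take $m_{i+1}=Cm_i\log k/\zeta_i$. Hence all $m_i/n$ and $1/\zeta_i$ are negligible, which also justifies the inequality in outcome (b).

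Follow the arcs and steps from $S$, and discard closed sequences. This gives the itineraries. There are $\lesssim n$ steps, of which at most $\zeta n$ are fake. Each vertex lies in negligibly many jobs, and each job has $R^{O(1)}$ nodes. This gives the congestion bound, and it shows that the total cost of the nodes is at most $R^{O(1)}n$.

Declare an itinerary broken if it has a fake step, has too many steps, or uses a node whose cost is too large compared with $d(v)$. By averaging, the bounds in the claim can be chosen so that each reason applies to at most $\zeta n$ itineraries. ◇

Play the game of Lemma 7 on the terminals for $t_0=O(\log^2k)$ rounds. In each round, answer with the permutation given by Claim 11 for $S\to\bar S$ and for $\bar S\to S$. This fixes $t_0n$ itineraries. Nodes from different families are regarded as distinct.

**Step 2: hubs.** The *rank* of an unbroken itinerary is the largest value of $\lfloor\log_Rd(v)\rfloor$ over its nodes. It is at most $3d$. Let $\mu_j$ be the fraction of all itineraries that have rank $j$. Choose the largest $j$ with $\mu_j\ge\xi^{j+1}$, and put $\mu=\mu_j$. Call an itinerary *forbidden* if it is broken or has larger rank. At most $3\xi\mu t_0n$ itineraries are forbidden.

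On each itinerary of rank $j$, designate one step at a node with $d(v)\ge R^j$. Put $s=\max(1,R^{j-1})$. Split the designated steps at each node into groups of exactly $s$, called *hubs*, and discard the remainders.

Only $\lesssim n/R$ steps are discarded. So the number $h$ of hubs satisfies $hs\ge\mu t_0n/2$. Every node on an itinerary that is not forbidden has $d(v)\le R^2s$. In particular, the node of a hub has cost at most $R^{O(1)}s$.

Let $q\le h$ be an even number, to be chosen later. Let $S_1,\dots,S_t$ be independent, uniformly random sets of $q$ hubs.

**Step 3: cheap flows.** Let $S'\subseteq S_i$ and $S''\subseteq S_i\cup S_{i+1}$ be sets of equal size, chosen in any way. Send one unit from the output of each step of a hub in $S'$ to the input of a uniformly random step of a hub in $S''$, as follows. Follow the first itinerary to its end. Use two-phase routing to reach the start of the second itinerary. Then follow the second itinerary to its designated step.

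Each itinerary carries load $O(t_0)$. Averaged over the random sets, it carries load $O(t_0q/h)$, because each hub belongs to $S_i$ with probability $q/h$ and the lazy walk is doubly stochastic.

Divide the flow by $qs$, and delete the walks that use a forbidden itinerary. The expected deleted mass is $O(\xi t_0)$.

Form an acyclic network with the hubs of $S'$ as sources, the hubs of $S''$ as sinks, and a copy of each node for each position along a walk. Its arcs are the transitions from an output to the next input. Replace our flow by the Markov flow with the same arc loads. Its paths have negligible length $L$. They can be realized in $G$, because a node joins any of its inputs to any of its outputs.

Apply Lemma 9 with threshold $d(v)/(R^3qs)$ on the copies of $v$, and threshold 0 on sources and sinks. Here $\sqrt{qL\tau^*}\le\sqrt{L/R}\le\xi$. Scale down the paths at any source or sink that carries more than $1/q$. We call the result a *cheap flow*. It has the following properties.

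- Its expected value is within $O(\xi t_0)$ of $|S'|/q$.
- Each input and output has expected load at most $R/n$.
- Each input and output has load at most $R^{O(1)}(n/qs)^{O(1)}/(qs)$.
- The nodes it uses have expected total cost at most $R^{O(1)}qs$.

**Step 4: the chain.** For each $i$, play the game of Lemma 7 on $S_i$. In each round, take cheap flows between the two halves in both directions. Multiply their matrix of values by $q$, and complete it to a doubly stochastic matrix by fake entries. Finally, take a cheap flow from $S_i$ to $S_{i+1}$. Let $\nu_{i+1}$ be the measure recording the inputs at which this flow arrives. It gives mass at most $1/q$ to each hub.

Define $F_i$ as follows. Start from $\nu_i$, run the lazy walk on $S_i$, and then use the cheap flow to $S_{i+1}$. Pass from each cheap flow to the next through the router of the current hub. Abort on a fake entry or on missing mass.

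Each hub always holds mass at most $1/q$, so each cheap flow is used with weight at most 1. By Lemma 7, the demand routed by $F_i$ is at most $(1+1/q)\,\nu_i\otimes\nu_{i+1}$. The expected value of $F_i$ is $1-O(\xi\log^4k)$. Its expected load at every vertex is at most $R^{O(1)}/n$.

Consequently, the expected mass of $F_i$ that meets a fixed region is at most $R^{O(1)}/n$ times the cost of the region. For walks that enter the region this is immediate. Walks that start in it start at designated inputs. The number of these inputs is at most $R^{O(1)}$ times the cost, because the unbroken itineraries through them have congestion $R^{O(1)}$ and each either enters the region or starts at a terminal in it.

The flow $F_j$ lies in the regions of its hubs and of the nodes it uses. These have expected total cost at most $R^{O(1)}qs$. If $i$ and $j$ are at cyclic distance at least 3, then $F_i$ is independent of these regions. So the expected mass of $F_i$ meeting them is at most $R^{C_1}qs/n$, for an absolute constant $C_1$.

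Choose $q\approx n/(sR^{C_1+1})$. Since $n/s\gtrsim k^\alpha$, we have $R\le q\le h$ when $d$ is large. Delete from each $F_i$ the walks that meet the regions of such distant $F_j$. The expected loss, summed over all $i$, is $o(1)$. So some outcome leaves every $F_i$ with value $1-o(1)$.

Normalize the $\nu_i$ and divide the $F_i$ by $1+1/q$. The result is a chain of size at most $t_0n$ and strength $n/R^{O(1)}$. This strength is at least $wk^{-\alpha}$ for large $d$. ∎

## 5 The deep case

Put $\gamma=1/\log\log k$. Let $\phi$ be a nonnegative function on the subsets of a proper subset of $V(E)$. Call $\phi$ *admissible at scale $\rho$* if it has two properties:

- $\phi(X)\le\sum_i(\phi(X_i)+\partial X_i)$ for every partition $\{X_i\}$ of $X$;
- $\phi(X)\le3\,\partial X$ whenever $\partial X\le\rho$.

A *$\phi$-core* is an inclusion-minimal set $U$ with $\phi(U)>3(\partial U)^{1+\gamma}$.

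**Lemma 12.** *Let $\phi$ be admissible at a scale $\rho\ge\sqrt k$, and let $U$ be a $\phi$-core. Then $\rho<\partial U\le k^2$ and $\phi(U)\lesssim\partial U$. Moreover, $E[U]$ contains a router of width $\gtrsim\partial U$ and negligible congestion whose inputs are the heads of distinct arcs entering $U$.*

*Proof.* Clearly $c:=\partial U>\rho$. Since $E$ is connected and Eulerian, the arcs incident with $U$ decompose into $c$ passages. Apply Lemma 8 to them with $R=c^\gamma$.

In outcome (b), every part has boundary at most $Cc^{1-\gamma}\log c<c$. Minimality then gives
$$\phi(U)\le4\,(Cc^{1-\gamma}\log c)^\gamma\cdot Cc\log c<c^{1+\gamma},$$
a contradiction. So outcome (a) holds.

By Lemma 6, $k\ge c^{1-O(\gamma)}/\Delta^{O(1)}$. Hence $c\le k^2$, and the losses in outcome (a) are negligible. Finally, removing one vertex from $U$ and using minimality shows that $\phi(U)\lesssim c$. ∎

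Fix $0<\eta<1/5$ and put
$$r_2=k^{1-\eta},\qquad r=r_2k^{-\eta^2},\qquad r_1=r_2k^{-4\eta^2}.$$
Let $\operatorname{vol}(X)$ be the least total boundary of a partition of $X$ into sets of boundary at most $r$. This function is subadditive and admissible at scale $r$.

Call $Y$ *closed* if any $m$ arcs leaving $Y$ can be joined to any $m$ arcs entering $Y$ by arc-disjoint paths whose inner vertices avoid $Y$.

**Lemma 13.** *Let $Y\subsetneq V(E)$ be closed, with $\partial Y\le r_2$ and $\operatorname{dtw}(G[Y])<r_1$. Then one of the following holds.*

*(a) For some $u\gtrsim r^3/r_2^2$, $G$ has a chain of length $t$, size $u$, and strength $\gtrsim u$.*

*(b) Every $X\subseteq Y$ with $\partial X\le k^3$ satisfies $\operatorname{vol}(X)\lesssim\partial X$.*

*Proof.* By Lemma 12 there is a negligible $\kappa$ such that every vol-core $U$ contains a linkage of at least $\partial U/\kappa$ paths from inputs to outputs of its router. Put $\Lambda=2t\kappa$.

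Suppose first that, for all $X\subseteq Y$ with $\partial X\le r_2$, every family of disjoint cores in $X$ has total boundary below $\Lambda\max(\partial X,r)$. Applying this to $Y$ extends the bound to all $X\subseteq Y$.

Given $X$ with $r<\partial X\le k^3$, remove cores from it greedily. The remainder contains no core and has boundary at most $(\Lambda+1)\partial X$. Subadditivity and Lemma 12 give $\operatorname{vol}(X)\lesssim\partial X$. The case $\partial X\le r$ is trivial, so (b) holds.

Otherwise, some $X\subseteq Y$ with $c:=\max(\partial X,r)\le r_2$ contains disjoint cores of total boundary at least $\Lambda c$. Keep a minimal such family. It has $M\lesssim r_2/r$ members.

**A cyclic sequence of routers.** Replace each path of the linkages in these cores by one *marked* arc. The multidigraph remains Eulerian, and there are at least $2tc$ marked arcs. Decompose the arcs incident with $X$ into at most $c$ passages and some closed trails. Call the subtrail between two consecutive marked arcs a *wire*.

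Discard the wires from one core to another, or to itself, if there are fewer than $c/M^2$ of them. At most $c$ wires are discarded. The marked arcs are now strung into cycles and at most $2c$ paths. So there is a sequence of $t$ cores, possibly with repetitions, in which each core sends at least $c/M^2$ wires to the next.

The routers and wires carry a flow of value $c/M^2$ and negligible congestion from the first router to the last. By Lemma 6, there are $u\gtrsim c/M^2\gtrsim r^3/r_2^2$ arc-disjoint *return paths* in $E$ from outputs of the last router to inputs of the first. We may take $u\le c/M^2$, and we keep exactly $u$ wires at each other position.

Let $\nu_j$ be uniform on the $u$ inputs at which these wires or paths arrive at the $j$th router. Let $F_j$ start from $\nu_j$, pass through the router, and follow a uniformly random outgoing wire or return path. Then $F_j$ routes $\nu_j\otimes\nu_{j+1}$ with congestion $\lesssim1/u$. For $j<t$ it stays inside $Y$.

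**Separating the flows.** Apply Lemma 5(a) a bounded number of times for each $j$. This gives a set $Z$ of size $O(tr_1)$ such that every strong component of $G[Y]-Z$ has $\nu_j$-measure at most $1/10$, for all $j$. Since $u\gtrsim r_1k^{\eta^2}$, only an $o(1)$ fraction of each $F_j$ meets $Z$.

Number the strong components in topological order, and call this number the *time* of a vertex. Let $m_j$ be a median time under $\nu_j$. The vertices earlier than $m_j$, and those later than $m_j$, each have $\nu_j$-measure at least $1/3$.

For $j<t$, almost every pair drawn from $\nu_j\otimes\nu_{j+1}$ is joined in $G[Y]-Z$. It follows that $m_j<m_{j+1}$, that almost all of $\nu_j$ is earlier than $m_{j+1}$, and that almost all of $\nu_{j+1}$ is later than $m_j$. After deleting an $o(1)$ fraction, $F_j$ therefore lives strictly between times $m_{j-1}$ and $m_{j+2}$. Here $m_0=-\infty$ and $m_{t+1}=\infty$.

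Almost every walk of $F_t$ avoids $Z$, starts after time $m_{t-1}$, and ends before time $m_2$. Such a walk must leave $Y$. Since $Y$ is closed, we can replace the portions of the return paths between their first exit from $Y$ and their last entry into $Y$ by arc-disjoint paths outside $Y$. This only permutes the ends.

After deleting an $o(1)$ fraction, $F_t$ meets $Y$ only after time $m_{t-1}$ and before time $m_2$. The flows $F_1,\dots,F_t$ now form the chain required in (a). ∎

## 6 Wrapping up the proof of Theorem 3

We first remove the overlaps and the congestion from a chain.

**Lemma 14.** *Let $h\ge\log_2N$ be an integer. A chain of length $12\ell(h+1)$, size $N$, and strength $u$ contains a cycle of well-linked sets of length $\ell$ and width at least $\lfloor u^5/(CN^4)\rfloor$.*

*Proof.* Group the flows in consecutive pairs and apply Lemma 4. We get a cyclic sequence of routers of width $\Omega(u)$ and congestion $\kappa=O(N/u)$. The outputs of each are the inputs of the next, and only consecutive routers share vertices. Group these routers into consecutive triples.

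**Removing the overlaps.** In each triple, take a linkage $\mathcal P$ through the second router and a linkage $\mathcal Q$ through the third. Choose them of size $\Omega(u/\kappa^2)$, with $\mathcal Q$ starting at the ends of $\mathcal P$. We splice them as in the proof of Pym's theorem in [17, 8].

Form a bipartite multigraph with an edge for each common vertex of a path in $\mathcal P$ and a path in $\mathcal Q$. Paths of $\mathcal P$ prefer earlier vertices, and paths of $\mathcal Q$ prefer later ones. A stable matching is maximal, so it has at least $|\mathcal P|/2$ edges. For each of its edges, follow the path of $\mathcal P$ to the common vertex and continue along the path of $\mathcal Q$. Stability makes these new paths disjoint.

Keep the same number $n=\Omega(u/\kappa^2)$ of new paths in every triple, and cut them at the splicing vertices. Attach the prefixes to the first router of their own triple, and the suffixes to the first router of the next triple.

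We obtain a cyclic sequence of $2\ell(h+1)$ *layers*. Consecutive layers share exactly a set of $n$ splicing vertices, which are sinks in the earlier layer and sources in the later one. Other pairs of layers are disjoint. With $\kappa'=\kappa+2$, any $x$ sources and $x$ sinks of a layer are joined in it by at least $x/\kappa'$ disjoint paths.

**Removing the congestion.** Let $D$ be the union of $2h+1$ consecutive layers, with interfaces $I_0,\dots,I_{2h+1}$. Put $m=\lfloor n/(4\kappa')\rfloor$.

For $X\subseteq V(D)$, let $\sigma(X)$ count the vertices of $X$ with an out-neighbor outside $X$. This function is submodular. Call $X$ *$j$-low* if $|X\cap I_j|\le n/2$. The linking property of a layer gives:

$(*)$ If $X$ is $(j+1)$-low and $\sigma(X)\le m$, then $|X\cap I_j|\le n/4$.

Call $A\subseteq I_0$ *free* if every $h$-low set $X$ has $\sigma(X)\ge|X\cap A|$. Suppose that a maximal free set $A$ has at most $m$ elements. Then each $a\in I_0\setminus A$ lies in an $h$-low set $X_a$ with $\sigma(X_a)=|X_a\cap A|$.

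Subsets of $h$-low sets are $h$-low. Adding the sets $X_a$ one at a time and using submodularity, we see that every union $X$ of them has $\sigma(X)\le|X\cap A|\le m$. By $(*)$ and induction, a union of at most $2^i$ of them is $(h-i)$-low. So the union of all of them is $0$-low. But it contains $I_0\setminus A$, a contradiction.

Hence there is a free set $A$ of size $m$. Symmetrically, choose $B\subseteq I_{2h+1}$ of size $m$, using $I_{h+1}$ and reversed arcs.

Let $A'\subseteq A$ and $B'\subseteq B$ have equal size, and let $Z$ be a smaller set. The vertices reachable from $A'$ in $D-Z$, together with $Z$, form a set $X$ with $\sigma(X)\le|Z|$. So $X$ contains more than half of $I_h$. The symmetric set for $B'$ contains more than half of $I_{h+1}$. The middle layer joins these two parts by more than $|Z|$ disjoint paths, so $Z$ does not separate $A'$ from $B'$. By Menger's theorem, $D$ can serve as a cluster.

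Form $\ell$ such clusters, separated by single layers. In each separating layer, choose $m/\kappa'$ disjoint paths from the set $B$ of one cluster to the set $A$ of the next. Restrict these sets to the ends of the paths. The resulting width is $\Omega(u/\kappa^4)$. ∎

*Proof of Theorem 3.* Suppose that no $\delta$ and $k_0$ work. Then there is a sequence of digraphs $G$ with $\operatorname{dtw}(G)=k\to\infty$, and a negligible $\ell$, such that $G$ has no cycle of well-linked sets of length $\ell$ and width $k^{1-\varepsilon}$, and outcome (b) fails for $m=\lceil k^\eta/\log k\rceil$, where $\eta=\varepsilon/5$.

Let $t=12\ell(\lceil3\log_2k\rceil+1)$, and take $r_1,r,r_2$ as in Section 5. By Lemma 14, outcome (a) of Lemma 13 is impossible. So is the conclusion of Lemma 10 with $\alpha=\eta^2/2$ and $w\ge r_2/2$. Indeed, either would give width at least $k^{1-2\eta}$.

**The Eulerian digraph.** Let $W$ be a well-linked set of even size $\Theta(k)$. Play the game of Lemma 7 on $W$, answering each split with linkages in both directions. Let $E$ be the union of all these linkages, with multiplicities. It is connected and Eulerian, and $\Delta=O(\log^2k)$.

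The lazy walk gives a flow in $E$, with arc loads at most 1, that sends $1/(2|W|)$ between every ordered pair of vertices of $W$. Call $X$ *light* if it contains at most half of $W$. Every light set satisfies
$$|X\cap W|\le4\,\partial X. \tag{1}$$

Among the partitions of $V(E)$ into light sets of boundary at most $r_2$, let $\Pi$ minimize the total boundary. Let $\mu(X)$ count the arcs of $E[X]$ that join different parts of $\Pi$.

**Claim 15.** *Every $Y\in\Pi$ is closed, and every light set $U$ with $\partial U\le r_2/2$ has $\mu(U)\le3\,\partial U$.*

*Proof of claim.* Let $Y'$ be a light superset of $Y$ with least boundary. For any other part $X$, we have $\partial(X\setminus Y')+\partial(Y'\setminus X)\le\partial X+\partial Y'$. Since $Y'\setminus X$ is a light superset of $Y$, this gives $\partial(X\setminus Y')\le\partial X$. So we could replace $Y$ by $Y'$ and shrink the other parts. Optimality yields $\partial Y'=\partial Y$.

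If $Y$ is not closed, Menger's theorem partitions $V(E)\setminus Y$ into sets $S,T$ with $\partial(Y\cup S)<\partial Y$ and $\partial(Y\cup T)<\partial Y$. Neither union is light. So $S$, $T$, and $Y$ are light sets of boundary at most $r_2$, and (1) gives $|W|\le12r_2$. This is a contradiction.

For the second statement, count arcs in both directions. For $Y\in\Pi$, let $a_Y$ count the arcs between $Y\cap U$ and $U\setminus Y$. Let $b_Y$ count those between $Y\cap U$ and $Y\setminus U$. Then $\sum a_Y=2\mu(U)$ and $\sum b_Y\le2\,\partial U$.

Move $Y\cap U$ into a new part $U'$ whenever $a_Y\ge b_Y$. No old part gains boundary, and $\partial U'\le2\,\partial U\le r_2$. The total boundary changes by at most
$$2\,\partial U-\tfrac12\sum_Y(a_Y-b_Y)\le3\,\partial U-\mu(U).$$
By optimality this is nonnegative. ◇

Call $Y\in\Pi$ *heavy* if $\operatorname{dtw}(G[Y])\ge r_1$. Since $r_1\ge k/m^{1+\varepsilon}$ and outcome (b) fails, fewer than $m$ parts are heavy. Their total boundary is at most $k/\log k$.

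Let $V'$ be the union of the other parts. Apply Lemma 13 to each of them. For every $U\subseteq V'$ with $\partial U+\mu(U)\le k^3$, we get a partition of $U$ that refines $\Pi$, has parts of boundary at most $r$, and has total boundary
$$\lesssim\sum_{Y\in\Pi}\partial(U\cap Y)=\partial U+\mu(U). \tag{2}$$
By Claim 15, $\mu$ is admissible at scale $r_2/2$ on the subsets of any light set. We consider two cases.

**Case (i): some light subset of $V'$ contains a $\mu$-core $U$.** Put $w=\partial U$. By Lemma 12, we have $r_2/2<w\le k^2$ and $\mu(U)\lesssim w$, and $U$ contains a router of width $\gtrsim w$. Each part $X$ in (2) contains at most $\partial X$ of its inputs. So Lemma 10 applies, a contradiction.

**Case (ii): there is no such core.** By Lemma 5(a), there is a set $Z$ of at most $k+1$ vertices such that all strong components of $E-Z$ are light. Their topological order splits $V(E)\setminus Z$ into three light sets: a maximal light prefix, the next component, and the rest. Each has boundary $O(\Delta k)$.

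The intersections of these three sets with $V'$ contain no $\mu$-core. Hence $\mu(V')\lesssim k$, and the partition of $V'$ in (2) has total boundary $\lesssim k$.

By (1), only an $o(1)$ fraction of the flow between the vertices of $W$ meets a heavy part. So the uniform measure on $W$ is linked to itself in $E[V']$ with strength $\gtrsim k$. Lemma 4 gives a router of width $\gtrsim k$ and negligible congestion, with inputs in $W$. By (1), each part $X$ contains at most $4\,\partial X$ of these inputs. So Lemma 10 applies with $U=V'$ and $w=k$, again a contradiction. ∎

## 7 Half-integral packings: Proof of Theorem 1

As in [6], one unit of congestion pays for fixed strands, and the other pays for matchings between them.

**Lemma 16.** *A cycle of well-linked sets of width $w\ge Cab$ and length at least $C\log^6w$ contains $a$ subgraphs of directed treewidth at least $b$ such that no vertex lies in more than two of them.*

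*Proof.* Fix a linkage from $A_i$ to $B_i$ in every cluster. Together with the connecting paths, these form $w$ *strands*. After a full turn, strand $s$ continues as strand $\pi_0(s)$, for some permutation $\pi_0$.

In each cluster we may choose one further linkage, the *hop*, from any set of strands to any set of equal size. We do not control which bijection it realizes.

Let $H$ be the auxiliary digraph whose vertices are the vertices of the sets $A_i$. It has an arc for each strand path and each hop path, extended along the following connecting path. A vertex of the original digraph lies on the paths of at most two arcs of $H$. So disjoint subgraphs of $H$ give subgraphs that use each vertex at most twice.

**Claim 17.** *Let $S,T$ be sets of $n\le w/4$ strands, with $n$ even, and let $\pi\colon S\to T$ be a bijection. In any $C\log^5w$ consecutive clusters, the hops can be chosen so that $H$ has internally disjoint paths from strand $s$ to strand $\pi(s)$, for all $s\in S$, whose inner vertices avoid the strands in $S\cup T$.*

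*Proof of claim.* Choose disjoint sets $X,Y$ of $n$ and $n/2$ strands outside $S\cup T$. For a split $X=X_1\cup X_2$ into halves, three consecutive hops $X_1\to Y$, $X_2\to X_1$, $Y\to X_2$ realize a permutation of $X$ that exchanges the halves. Staying on a strand is also possible. So we can play the game of Lemma 7 on $X$.

A *block* consists of a hop $S\to X$, two plays of the game, and a hop $X\to T$. Two-phase routing gives a random path through the block for each pair $(s,\pi(s))$. The total congestion is $O(1)$, and each path has $\lambda=O(\log^2w)$ vertices.

Select each pair that is not yet routed with probability $1/(C\lambda)$, sample its path, and discard paths that intersect. In expectation this routes an $\Omega(1/\lambda)$ fraction of the remaining pairs. So $O(\lambda\log w)$ blocks suffice. ◇

Let $2^g=\Theta(b)$ be sufficiently large. Take a set $T$ of $a2^g\le w/10$ strands, divided into $a$ groups, each indexed by $\{0,1\}^g$.

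Apply Claim 17 in $g$ consecutive stretches of clusters, with $S=T$. In the $i$th stretch, use the permutation that flips the $i$th bit within every group.

Next choose a set $T'$ of $|T|$ strands disjoint from $T\cup\pi_0^{-1}(T)$. Apply the claim twice more, to move each $s\in T$ first into $T'$ and then to $\pi_0^{-1}(s)$. This closes the strands of $T$ into disjoint cycles of $H$.

For each group, take its cycles together with its bit-flipping paths. These $a$ subgraphs of $H$ are disjoint. Within a group, start on a uniformly random strand, flip each bit with probability $1/2$, and complete the turn. This links the uniform measure on the starting vertices to itself with strength $\Omega(2^g)$, also in the original digraph. Lemma 5(b) finishes the proof. ∎

*Proof of Theorem 1.* Fix $0<\varepsilon<1/2$. We show by induction on $|V(G)|$ that a digraph $G$ of directed treewidth $k$ has at least $\lfloor k^{1-2\varepsilon}/(cb)\rfloor$ subgraphs as required, where $c$ is large in terms of $\varepsilon$. Since $\varepsilon$ is arbitrary, this proves the theorem.

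We may assume that $k^{1-2\varepsilon}\ge cb$, so $k$ is large. Apply Theorem 3. In outcome (a), trim the width to $\lceil k^{1-\varepsilon}\rceil$ and apply Lemma 16.

In outcome (b), there are $m$ disjoint subgraphs of directed treewidth at least $k'=k/m^{1+\varepsilon}$, and $k'\ge k^{1-\varepsilon}\ge b$. Put $x=k'^{\,1-2\varepsilon}/(cb)$. By induction, each of these subgraphs supplies at least $\max(1,\lfloor x\rfloor)\ge x/2$ members of the packing. The total is at least
$$\frac{mx}{2}\ \ge\ \frac{m^{\varepsilon}}{2}\cdot\frac{k^{1-2\varepsilon}}{cb}\ \ge\ \frac{k^{1-2\varepsilon}}{cb},$$
because $m\ge k^\delta$. ∎

*Proof of Corollary 2.* Let $p(G)$ be the largest size of a half-integral family of subgraphs containing $H$, and let $\tau(G)$ be the least size of a set meeting all such subgraphs. By the directed grid theorem [12], there is $b$ such that directed treewidth at least $b$ forces $H$ as a butterfly minor. If $p(G)\ge1$, Theorem 1 therefore gives $\operatorname{dtw}(G)+1\le c'p(G)^{1+\varepsilon}$, with $c'$ depending only on $H$ and $\varepsilon$.

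Apply Lemma 5(a) to a minimum hitting set. This gives a set $Z$ of size at most $c'p(G)^{1+\varepsilon}$ such that every strong component $D$ of $G-Z$ has $\tau(D)\le\tau(G)/2$. Since $H$ is strongly connected, $\tau(G)\le|Z|+\sum_D\tau(D)$. Also $\sum_Dp(D)\le p(G)$.

Induction yields $\tau(G)\le c'p(G)^{1+\varepsilon}\log_2(2\tau(G))$. Decreasing $\varepsilon$ absorbs the logarithm. ∎

## 8 Conclusions

Half-integral packings of subgraphs of large directed treewidth exist almost up to the counting bound. Three questions remain open here.

First, can the subgraphs in Theorem 1 be made disjoint? Congestion enters only in Lemma 16. The induction in Section 7 would give the integral theorem, provided that long cycles of well-linked sets can be split into disjoint subgraphs with subpolynomial loss.

Second, can outcome (b) be removed from Theorem 3? This would give a directed crossbar of congestion two and almost linear order. Our proof needs small directed treewidth only in Lemma 13, to put the routers in order.

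Third, can the factor $(ab)^{o(1)}$ be made polylogarithmic? Our loss comes from the recursion on scales in Claim 11 and from the polynomial slack in Lemma 8.
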